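\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\cst}{C$^*$}
\newcommand{\ot}{\otimes}
\newcommand{\io}{\iota}
\newcommand{\om}{\omega}
\newcommand{\vfi}{\varphi}
\newcommand{\de}{\Delta}
\newcommand{\la}{\Lambda}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Nfi}{\mathcal{N}_\varphi}
\newcommand{\Mfi}{\mathcal{M}_\varphi}
\newenvironment{demo}{\medskip\noindent\textbf{Proof :}\ \ }{\ \hfill\rule{2mm}{2mm}\bigskip\par}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{notation}[definition]{Notation}
\newtheorem{result}[definition]{Result}

\begin{document}

\begin{center}
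{\Large\bf Haar weights on \cst-algebras are automatically KMS.}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\subsection*{Abstract}
The definition of a reduced \cst-algebraic quantum group requires the Haar weights to be approximately KMS. We prove that this axiom follows from the other ones.

Under the cancellation laws, faithfulness of the weights is not needed to obtain a quantum group. The right invariant weight can then be replaced by a modular element, or by one covariant representation of the right translation, and the right Haar weight is constructed.

These results come from a theorem which says that the support of a left invariant normal weight is central.

\section*{Introduction.}

In the paper \cite{Kus1}, Johan Kustermans set up a theory of \cst-valued weights. His aim was to interpret the formulas
$$(\io \ot \vfi)\de(a) = \vfi(a)\,1 \qquad \text{and} \qquad (\vfi \ot \io)\de(a) = \vfi(a)\,\delta$$
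for a densely defined lower semi-continuous weight $\vfi$ on a \cst-algebra $A$ with a comultiplication $\de$. They express left invariance and the existence of a modular element $\delta$. He avoided von Neumann algebras, in part because it was not known whether such a weight could be extended to them.

The real obstacle is faithfulness. The weight $\vfi$ has a canonical normal extension to the von Neumann algebra $\pi(A)''$ of its GNS-representation, but this extension need not be faithful, even if $\vfi$ is. Tomita--Takesaki theory is then not available on $\pi(A)''$. If the extension is faithful, $\vfi$ is called approximately KMS.

For compact quantum groups, Woronowicz obtained the modular properties of the Haar state from the Peter--Weyl theory \cite{Wor}. For algebraic quantum groups they come from the algebraic structure \cite{KVD}. In the general case, the missing property became an axiom. Kustermans and Vaes \cite[definition 4.1]{KV1} call $(A,\de)$ a reduced \cst-algebraic quantum group if the slices $(\om \ot \io)\de(a)$ have closed linear span $A$, the same holds for the slices $(\io \ot \om)\de(a)$, and there exist a faithful left invariant weight and a right invariant weight which are both approximately KMS. Strict faithfulness plays a similar role in the axioms of Masuda, Nakagami and Woronowicz \cite{MNW}. Van Daele's passage through the bidual \cite[appendix A]{VD} also starts from weights of this kind.

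\medskip

We show that the property is a consequence of invariance. In the following statements, the weights are only assumed to be non-zero, densely defined and lower semi-continuous.
\begin{itemize}
\item The approximate KMS condition can be deleted from the definition of Kustermans and Vaes, for both weights (theorem \ref{thKV}).
\item Suppose that $\de$ satisfies the cancellation laws and that $\vfi$ is left invariant. Suppose also that there is a right invariant weight, or a modular element, or merely a covariant representation of the right translation. Then $\pi(A)$ is a reduced \cst-algebraic quantum group and $\vfi$ comes from its left Haar weight (theorem \ref{thcancel}). So the two formulas above, with $\delta$ group-like, and the cancellation laws already imply the whole theory.
\item A faithful left invariant weight and a faithful right invariant weight make $\pi(A)''$ into a von Neumann algebraic quantum group, without any density condition (theorem \ref{thfaithful}).
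\end{itemize}
To our knowledge, these results are new. We do not settle whether the cancellation laws and a left invariant weight suffice on their own (remark \ref{remopen}).

\medskip

The first four sections take place in a von Neumann algebra $M$, with a left invariant normal weight whose support $p$ is arbitrary. Section 1 introduces covariant pairs and the regular representation $U$.

In section 2, we prove that $U$ is unitary. The idea of obtaining this from a representation of the right translation is taken from \cite{KV1} (it is attributed to Kustermans in \cite{VD}). The proofs given there use the density of the right bounded vectors in the GNS-space. That density is equivalent to the approximate KMS condition, so we need another argument.

In section 3, we construct a closed involution, modelled on the operator $G$ of \cite{KV1} and the operator $K$ of \cite{VD}. For us it is at first only a relation. We show that it is an operator on a subspace where $M$ acts faithfully, and this leads to the equality $\de(p) = 1 \ot p$.

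In section 4, we prove that $p$ is central and construct the right Haar weight. The polar decomposition argument is that of \cite{KV1}, carried out in the corner $pMp$. The smoothing argument which follows it is adapted from the proof that invariant elements are scalar in \cite[section 2]{MRW}.

The \cst-algebraic theorems are derived in section 5. The last section contains two examples which show the role of the hypotheses. One of them is a weight which is not regular, and answers a question in \cite[section 3]{Kus1}.

\bigskip

The following conventions hold throughout the paper.

\medskip

Inner products are linear in the first variable and $\om_{\xi,\eta}(x) = \langle x\xi,\eta\rangle$. The adjoint of a conjugate linear operator $G$ is defined by $\langle Gv,w\rangle = \langle G^*w,v\rangle$. The symbol $\ot$ denotes the minimal tensor product of \cst-algebras and the usual tensor product of von Neumann algebras. The flip is denoted by $\chi$ and the closed linear span by $[\,\cdot\,]$. For a weight $\vfi$, we put $\Mfi^+ = \{x \geq 0 \mid \vfi(x) < \infty\}$ and $\Nfi = \{x \mid x^*x \in \Mfi^+\}$.
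\begin{itemize}
\item A \cst-bialgebra is a \cst-algebra $A$ with a coassociative non-degenerate $^*$-homomorphism $\de : A \to M(A \ot A)$.
\item A von Neumann bialgebra is a von Neumann algebra $M$ with a coassociative normal unital $^*$-homomorphism $\de : M \to M \ot M$. We do not assume that $\de$ is injective.
\item A von Neumann algebraic quantum group is a von Neumann bialgebra with a left invariant and a right invariant weight, both normal, semi-finite and faithful \cite{KV2}.
\end{itemize}
No separability is assumed.

\section{Invariant weights and covariant pairs.}

This section collects the objects with which we work. We fix a von Neumann bialgebra $(M,\de)$.

\begin{notation}
Consider a non-zero normal semi-finite weight $\vfi$ on $M$ with GNS-construction $(H,\pi,\la)$.
\begin{itemize}
\item We denote the support of $\vfi$ by $p$ and the central support of $p$ by $z$. We put $q = 1-p$.
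\item We define $\cI$ as the set of all $\mu \in M_*$ for which there is a vector $\zeta(\mu) \in H$ such that $\mu(x) = \langle \la(x),\zeta(\mu)\rangle$ for every $x \in \Nfi$.
\end{itemize}
\end{notation}

We use the following standard facts \cite{Haa,Tak}. The weight $\vfi$ is the supremum of the normal positive functionals which it dominates. We have $\vfi(x^*x) = 0$ if and only if $xp = 0$, and $\vfi(x) = \vfi(pxp)$ for $x \in M^+$. The representation $\pi$ is normal and unital, with kernel $M(1-z)$. The restriction of $\vfi$ to $pMp$ is normal, semi-finite and faithful, with GNS-space $\pi(p)H$.

\begin{result} \label{resI}
\begin{enumerate}
\item Let $\nu \in M_*^+$ satisfy $\nu \leq \vfi$. Then $\nu$ and the functionals $\nu(b^*\,\cdot\,)$, $b \in \Nfi$, belong to $\cI$.
\item The space $\zeta(\cI)$ is dense in $H$.
\item If $x \in M$ and $\mu(x) = 0$ for every $\mu \in \cI$, then $xp = 0$.
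\item If a net $(x_i)$ in $\Nfi$ converges $\sigma$-weakly to $x \in \Nfi$ and $(\la(x_i))$ converges weakly to $v$, then $v = \la(x)$.
\end{enumerate}
\end{result}
\begin{demo}
The first statement follows from the Cauchy--Schwarz inequality. For $\nu \leq \vfi$, define $0 \leq T_\nu \leq 1$ by $\langle T_\nu \la(x),\la(b)\rangle = \nu(b^*x)$. Then $T_\nu\la(b) \in \zeta(\cI)$. The equality $\sup_\nu \langle T_\nu v,v\rangle = \|v\|^2$ holds on $\la(\Nfi)$ and therefore on $H$. This gives 2.

In the situation of 3, we have $\nu(b^*x) = 0$ for all $b \in \Nfi$, hence for all $b \in M$. So $\nu(x^*x) = 0$ for every $\nu \leq \vfi$, and $xp = 0$. Statement 4 follows by pairing with the vectors $\zeta(\mu)$.
\end{demo}

\begin{definition} \label{definv}
A normal weight $\vfi$ on $M$ is left invariant if $\vfi((\om \ot \io)\de(x)) = \om(1)\,\vfi(x)$ for all $x \in \Mfi^+$ and $\om \in M_*^+$.

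Let $\delta$ be an injective positive self-adjoint operator affiliated with $M$ such that $\de(\delta) = \delta \ot \delta$. A normal weight $\psi$ is right $\delta$-invariant if
$$\psi((\io \ot \om)\de(x)) = \om(\delta)\,\psi(x)$$
for all $x \in \cM_\psi^+$ and all $\om \in M_*^+$ with $\om(\delta) < \infty$. If $\delta = 1$, we call $\psi$ right invariant.
\end{definition}

\begin{definition}
A covariant pair $(\theta,V)$ consists of a normal unital $^*$-representation $\theta$ of $M$ on a non-zero Hilbert space $K$ and an isometry $V \in B(K) \ot M$ such that
$$(\io \ot \de)(V) = V_{12}V_{13} \qquad \text{and} \qquad V(\theta(a) \ot 1) = (\theta \ot \io)(\de(a))\,V \quad (a \in M).$$
We call it generating if the elements $(\om \ot \io)(V)$, $\om \in B(K)_*$, are $\sigma$-weakly dense in $M$.
\end{definition}

For a group, any right quasi-invariant measure gives a covariant pair. One cancellation law makes every covariant pair generating.

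\begin{lemma} \label{lemgen}
Suppose that $(M \ot 1)\de(M)$ spans a $\sigma$-weakly dense subspace of $M \ot M$. Then every covariant pair is generating.
\end{lemma}
\begin{demo}
Let $B$ be the $\sigma$-weak closure of the space of slices of $V$ and take $\om \in B(K)_*$. The normal map $Z \mapsto (\om \ot \io)((\theta \ot \io)(Z)V)$ sends $(b \ot 1)\de(a)$ to
$$(\om \ot \io)\bigl((\theta(b) \ot 1)V(\theta(a) \ot 1)\bigr) \in B .$$
So it sends $1 \ot M$ into $B$, and $B$ is a left ideal. Write $B = Me$ with $e$ a projection. Then $V(1 \ot (1-e)) = 0$, so $e = 1$.
\end{demo}

The next construction is the usual one if $\delta = 1$. We include the proof, because we need a general $\delta$ and a weight which may not be faithful.

\begin{proposition} \label{propV}
Consider a non-zero normal semi-finite right $\delta$-invariant weight $\psi$ with GNS-construction $(K,\theta,\Gamma)$. Then there is an isometry $V$ such that $(\theta,V)$ is a covariant pair. If $\delta = 1$, it satisfies
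$$(\io \ot \om)(V)\,\Gamma(x) = \Gamma((\io \ot \om)\de(x)) \qquad (x \in \cN_\psi,\ \om \in M_*).$$
\end{proposition}
\begin{demo}
Let $M$ act standardly on a Hilbert space with orthonormal basis $(f_j)$. Put $x_{\xi,\eta} = (\io \ot \om_{\xi,\eta})\de(x)$. Then
$$x_{\xi,\eta}^*\,x_{\xi,\eta} \leq \|\eta\|^2\,(x^*x)_{\xi,\xi} \qquad \text{and} \qquad \sum_j y_{\xi',f_j}^*\,x_{\xi,f_j} = (y^*x)_{\xi,\xi'} .$$
So for $x \in \cN_\psi$ and $\xi \in D(\delta^{1/2})$, the element $x_{\xi,\eta}$ belongs to $\cN_\psi$ and $\Gamma(x_{\xi,\eta})$ is continuous in $\eta$. For finitely many such $x^k$ and $\xi_k$, normality and polarization give
$$\sum_j \Bigl\|\sum_k \Gamma(x^k_{\xi_k,f_j})\Bigr\|^2 = \sum_{k,l}\psi((x^l)^*x^k)\,\langle \delta^{1/2}\xi_k,\delta^{1/2}\xi_l\rangle .$$
Hence there is an isometry $V$ with $V(\Gamma(x) \ot \delta^{1/2}\xi) = \sum_j \Gamma(x_{\xi,f_j}) \ot f_j$. It satisfies
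\begin{equation} \label{eqV}
(\io \ot \om_{\delta^{1/2}\xi,\eta})(V)\,\Gamma(x) = \Gamma(x_{\xi,\eta}) .
\end{equation}
The right hand side does not change if we apply a unitary of $M'$ to both $\xi$ and $\eta$. So $V \in B(K) \ot M$. For $a \in M$, we have $(ax)_{\xi,\eta} = \sum_j a_{f_j,\eta}\,x_{\xi,f_j}$. Applying $\Gamma$ and using result \ref{resI}.4 for $\psi$, we get $V(\theta(a) \ot 1) = (\theta \ot \io)(\de(a))V$.

Let $e_n$ be the spectral projection of $\delta$ for $[\frac1n,n]$ and put $d_n = \delta^{1/2}e_n$. If $\om \in M_*$ satisfies $\om = \om(\,\cdot\,e_n)$, equation (\ref{eqV}) says that
$$(\io \ot \om)(V(1 \ot d_n))\,\Gamma(x) = \Gamma((\io \ot \om)\de(x)) .$$
Take two such functionals $\om,\om'$ and put $\nu = (\om \ot \om')\de$. Because $\de(\delta) = \delta \ot \delta$, we have $\nu = \nu(\,\cdot\,e_{n^2})$ and $\de(d_{n^2})(e_n \ot e_n) = d_n \ot d_n$. Therefore
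\begin{align*}
(\io \ot \om \ot \om')\bigl((\io \ot \de)(V)(1 \ot d_n \ot d_n)\bigr)\Gamma(x)
&= \Gamma((\io \ot \nu)\de(x)) \\
&= \Gamma\bigl((\io \ot \om)\de((\io \ot \om')\de(x))\bigr) \\
&= (\io \ot \om \ot \om')\bigl(V_{12}V_{13}(1 \ot d_n \ot d_n)\bigr)\Gamma(x) .
\end{align*}
Since $e_n$ increases to $1$, we get $(\io \ot \de)(V) = V_{12}V_{13}$.
\end{demo}

\begin{definition}
A representation on a Hilbert space $K$ is an element $X \in M \ot B(K)$ such that $(\de \ot \io)(X) = X_{23}X_{13}$. It is co-isometric if $XX^* = 1$. Its slices and its coefficients are
$$X_\om = (\om \ot \io)(X) \quad (\om \in M_*), \qquad X(\xi,\eta) = (\io \ot \om_{\xi,\eta})(X) \quad (\xi,\eta \in K).$$
\end{definition}

If $(f_j)$ is an orthonormal basis of $K$, we have
\begin{equation} \label{eqcoef}
\de(X(\xi,\eta)) = \sum_j X(\xi,f_j) \ot X(f_j,\eta), \qquad (\om \ot \io)\de(X(\xi,\eta)) = X(X_\om\xi,\eta) .
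\end{equation}
If $X$ and $X'$ are co-isometric representations, so are $X \oplus X'$ and $X \boxtimes X' = X_{12}X'_{13}$. Moreover,
$$(X \boxtimes X')(\xi \ot \xi',\eta \ot \eta') = X(\xi,\eta)\,X'(\xi',\eta') .$$

Proposition \ref{propV}, applied to $(M,\chi\de)$, gives the following object.

\begin{notation} \label{notU}
Consider a non-zero normal semi-finite left invariant weight $\vfi$. We denote by $U \in M \ot B(H)$ the isometric representation such that
$$U_\om\la(x) = \la((\om \ot \io)\de(x)) \qquad (x \in \Nfi,\ \om \in M_*).$$
It satisfies $U(1 \ot \pi(a)) = (\io \ot \pi)(\de(a))\,U$, and $(\pi,\chi(U))$ is a covariant pair for $(M,\chi\de)$.
\end{notation}

\begin{result} \label{resZ}
Consider a normal unital $^*$-representation $\theta$ of $M$ on $K$, vectors $\xi,\eta \in K$ and elements $Z \in B(K) \ot M$, $c \in \Nfi$. Then $x = (\om_{\xi,\eta} \ot \io)(Z\,(\theta \ot \io)\de(c))$ belongs to $\Nfi$ and
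$$\la(x) = (\om_{\xi,\eta} \ot \io)\bigl((\io \ot \pi)(Z)\,(\theta \ot \io)(U)\bigr)\,\la(c) .$$
\end{result}
\begin{demo}
We have $x^*x \leq \|Z\|^2\|\eta\|^2\,(\om_{\xi,\xi}\theta \ot \io)\de(c^*c)$, so $x \in \Nfi$. Expand
$$x = \sum_j (\om_{f_j,\eta} \ot \io)(Z)\,(\om_{\xi,f_j}\theta \ot \io)\de(c)$$
along an orthonormal basis of $K$. Apply $\la$ to the partial sums and use result \ref{resI}.4.
\end{demo}

\section{Square integrable vectors and the unitarity of $U$.}

In this section and the next two, we fix a non-zero normal semi-finite left invariant weight $\vfi$ on $M$ and a covariant pair $(\theta,V)$ on a Hilbert space $K$. We put $Y = \chi(V^*)$, which is a co-isometric representation on $K$. We also use the isometries
$$\mathbf{U} = (\theta \ot \io)(U) \qquad \text{and} \qquad \mathbf{V} = (\io \ot \pi)(V)$$
on $K \ot H$. The following notion is familiar from the group case (see \cite{Rie}).

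\begin{definition}
Consider a co-isometric representation $X$. A vector $\eta$ is square integrable for $X$ if $X(\xi,\eta) \in \Nfi$ for every $\xi$ and the map $L_\eta : \xi \mapsto \la(X(\xi,\eta))$ is bounded.
\end{definition}

\begin{lemma} \label{lemL}
Let $\eta$ be square integrable for $X$ and put $L = 1 \ot L_\eta$. Then
$$UL = LX, \qquad U^*L = LX^*, \qquad UU^*L = L, \qquad X^*XL^* = L^* .$$
\end{lemma}
\begin{demo}
By (\ref{eqcoef}), we have $U_\om L_\eta = L_\eta X_\om$ for every $\om \in M_*$. So $UL = LX$. Then $U^*L = U^*LXX^* = U^*ULX^* = LX^*$. It follows that $UU^*L = LXX^* = L$ and $LX^*X = U^*UL = L$.
\end{demo}

\begin{lemma} \label{lemtensor}
Consider co-isometric representations $X$ and $X'$. If $\eta'$ is square integrable for $X'$, then every vector $\eta \ot \eta'$ is square integrable for $X \boxtimes X'$, and
$$L_{\eta \ot \eta'}(\xi \ot \xi') = \pi(X(\xi,\eta))\,L_{\eta'}\xi' .$$
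\end{lemma}
\begin{demo}
For a finite sum $u = \sum \xi_k \ot \xi_k'$, the element $(X \boxtimes X')(u,\eta \ot \eta')$ belongs to $\Nfi$. Its image under $\la$ is $\sum \pi(X(\xi_k,\eta))L_{\eta'}\xi_k'$. This vector is obtained from $(\pi \ot \io)(X)\sum L_{\eta'}\xi_k' \ot \xi_k$ by pairing the second leg with $\eta$. So its norm is at most $\|\eta\|\,\|L_{\eta'}\|\,\|u\|$. The lower semi-continuity of $\vfi$ extends the estimate to every $u$.
\end{demo}

\begin{lemma} \label{lemY}
Consider $c \in \Nfi$ and $\eta \in K$. Then $\theta(c^*)\eta$ is square integrable for $Y$ and
$$L_{\theta(c^*)\eta}\,\xi = (\om_{\xi,\eta} \ot \io)(\mathbf{V}^*\mathbf{U})\,\la(c) .$$
In particular, the square integrable vectors for $Y$ form a dense subspace of $K$.
\end{lemma}
\begin{demo}
Covariance gives $Y(\xi,\theta(c^*)\eta) = (\om_{\xi,\eta} \ot \io)(V^*(\theta \ot \io)\de(c))$. Apply result \ref{resZ}. The density follows because $\theta$ is normal and $\vfi$ is semi-finite.
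\end{demo}

\begin{lemma} \label{lemq}
We have $\de(q) \leq 1 \ot q$, and $Y(\xi,\theta(q)\eta)\,p = 0$ for all $\xi,\eta \in K$.
\end{lemma}
\begin{demo}
Since $\vfi(q) = 0$, left invariance gives $p\,(\om \ot \io)(\de(q))\,p = 0$ for every $\om \in M_*^+$. So $\de(q)(1 \ot p) = 0$. Hence $(\theta(q) \ot 1)V^*(1 \ot p) = V^*(\theta \ot \io)(\de(q))(1 \ot p) = 0$.
\end{demo}

From now until the end of section 4, the pair $(\theta,V)$ is assumed to be generating.

\begin{notation} \label{notP}
We denote by $P$ the projection of $K$ onto the closed span of the spaces $L_\eta^*H$, where $\eta$ runs through the square integrable vectors for $Y$.
\end{notation}

By lemma \ref{lemY}, we have $P\xi = 0$ if and only if $Y(\xi,\eta)\,p = 0$ for every $\eta \in K$. The coefficients of $Y$ span a $\sigma$-weakly dense subspace of $M$ and $p \neq 0$. So $P \neq 0$.

\begin{proposition} \label{propunitary}
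The representation $U$ is unitary. Moreover, $H$ is the closed span of the vectors $\pi(Y(\xi,\eta))\,L_{\eta'}\xi'$, where $\xi,\eta,\xi' \in K$ and $\eta'$ is square integrable for $Y$.
\end{proposition}
\begin{demo}
Call this closed span $H_0$ and let $e$ be the projection onto $H_0^\perp$. By lemma \ref{lemtensor}, $H_0$ is spanned by the ranges of the operators $L_{\eta \ot \eta'}$ for $Y \boxtimes Y$. So lemma \ref{lemL} shows that $1 \ot e$ commutes with $U$ and that $UU^* \geq 1 \ot (1-e)$. It is enough to prove that $e = 0$.

Because the pair is generating, $H_0$ is the closed span of the spaces $\pi(M)L_{\eta'}K$. Hence $1 \ot e$ commutes with $\mathbf{V}$, and lemma \ref{lemY} gives
$$(1 \ot e)\,\mathbf{V}^*\mathbf{U} = 0 .$$

The last equality of lemma \ref{lemL} gives $VV^*(P \ot 1) = P \ot 1$. By covariance, $VV^*$ commutes with $(\theta \ot \io)\de(M)$. So for every $c \in \Nfi$,
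$$VV^*\,(\theta \ot \io)(\de(c))\,(P \ot 1) = (\theta \ot \io)(\de(c))\,(P \ot 1) .$$
Result \ref{resZ}, used with $Z = VV^*$ and with $Z = 1$, turns this into $\mathbf{V}\mathbf{V}^*\mathbf{U}(P \ot 1) = \mathbf{U}(P \ot 1)$. Therefore
$$\mathbf{U}(P \ot e) = (1 \ot e)\,\mathbf{V}\mathbf{V}^*\mathbf{U}(P \ot 1) = \mathbf{V}(1 \ot e)\mathbf{V}^*\mathbf{U}(P \ot 1) = 0 .$$
Since $\mathbf{U}$ is an isometry and $P \neq 0$, we get $e = 0$.
\end{demo}

\begin{corollary} \label{corz}
We have $\de(z) \geq 1 \ot z$ and $\theta(z) = 1$.
\end{corollary}
\begin{demo}
We have $(\io \ot \pi)\de(z) = U(1 \ot \pi(z))U^* = 1$, which is the first statement. It follows that $\mathbf{V}(\theta(z) \ot 1) = \mathbf{V}$, which gives the second.
\end{demo}

\begin{remark} \label{remreduce} \rm
The corollary shows that $x \mapsto \de(x)(z \ot z)$ is a comultiplication on $Mz$ and that the map $x \mapsto xz$ respects the comultiplications. The restriction of $\vfi$ to $Mz$ is left invariant. It has the same GNS-space, and the associated representation is $U(z \ot 1)$. The pair $(\theta|_{Mz},V(1 \ot z))$ is covariant and generating. So we can replace $M$ by $Mz$.
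\end{remark}

\section{A closed involution.}

We now assume that $z = 1$ and identify $M$ with $\pi(M) \subseteq B(H)$. In a quantum group with antipode $S$, the map $x \mapsto S(x^*)$ sends $X(\xi,\eta)$ to $X(\eta,\xi)$. We want to implement this rule by a closed operator.

\begin{notation}
We define $\cG \subseteq H \times H$ as the closure of the set of all pairs $(L_\eta\xi,L_\xi\eta)$, where $\xi$ and $\eta$ are square integrable for the same co-isometric representation.
\end{notation}

Direct sums of representations show that $\cG$ is closed under addition. If $(v,w) \in \cG$ and $\lambda \in \mathbb{C}$, then $(w,v)$ and $(\lambda v,\overline{\lambda}w)$ belong to $\cG$.

\begin{lemma} \label{lemG}
\begin{enumerate}
\item The first components of the pairs in $\cG$ are dense in $H$.
\item Consider $(v,w) \in \cG$ and a co-isometric representation $X$. Then $(X(\xi,\eta)v,\,X(\eta,\xi)w) \in \cG$ for all $\xi,\eta$.
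\item Consider $(v,w) \in \cG$ and $\mu,\nu \in \cI$. Then $\langle v,U_\nu\zeta(\mu)\rangle = \langle U_\mu\zeta(\nu),w\rangle$.
\end{enumerate}
\end{lemma}
\begin{demo}
If $(v,w) = (L_{\eta'}\xi',L_{\xi'}\eta')$, lemma \ref{lemtensor} shows that the pair in statement 2 is the one associated with $\xi \ot \xi'$ and $\eta \ot \eta'$. This proves 2. Statement 1 follows from 2, proposition \ref{propunitary} and the density in lemma \ref{lemY}.

Let $\xi$ and $\eta$ be square integrable for $X$. For every vector $u$,
$$\langle L_\eta u,\zeta(\mu)\rangle = \mu(X(u,\eta)) = \langle X_\mu u,\eta\rangle ,$$
so $L_\eta^*\zeta(\mu) = X_\mu^*\eta$. The second equality of lemma \ref{lemL} gives $L_\eta^*U_\nu = X_\nu L_\eta^*$. The same formulas hold for $\xi$. Hence
$$\langle L_\eta\xi,U_\nu\zeta(\mu)\rangle = \langle X_\nu^*\xi,X_\mu^*\eta\rangle = \langle U_\mu\zeta(\nu),L_\xi\eta\rangle ,$$
and 3 follows by continuity.
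\end{demo}

We do not know yet that $\cG$ is a graph. But we can discard its multivalued part and keep a faithful representation of $M$.

\begin{lemma} \label{lemH1}
Put $E = \{w \in H \mid (0,w) \in \cG\}$ and $H_1 = E^\perp$. Then $H_1$ is invariant under $M$, and the representation $\pi_1$ of $M$ on $H_1$ is faithful.
\end{lemma}
\begin{demo}
By lemma \ref{lemG}.2, the closed subspace $E$ is invariant under the coefficients of $Y$, and hence under $M$. So $H_1$ is invariant too.

Take a non-zero $\mu \in M_*^+$ with $\mu \leq \vfi$. Lemma \ref{lemG}.3 and the density of $\zeta(\cI)$ give $U_\mu H \subseteq H_1$. If $\pi_1(a) = 0$, it follows that $a\,(\mu \ot \io)(\de(b))\,p = 0$ for every $b \in \Nfi$. By $\sigma$-weak density, this also holds for $b = 1$. So $ap = 0$. The kernel of $\pi_1$ is an ideal, so $aMp = 0$. Because $z = 1$, we get $a = 0$.
\end{demo}

The set $\cG$ contains $E \times E$. So it is stable under the projection of both components onto $H_1$. This allows us to make the following definition.

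\begin{definition}
We define $G$ as the closed densely defined conjugate linear operator in $H_1$ with graph $\cG \cap (H_1 \times H_1)$.
\end{definition}

The graph of $G$ is symmetric, so $G = G^{-1}$ and $G^* = (G^*)^{-1}$. As for every closed involution, the polar decomposition has the form $G = IN^{1/2}$, where $N$ is positive and injective and $I$ is anti-unitary with $I^2 = 1$.

Since $U$ is unitary, we can take $X = U$ in lemma \ref{lemG}.2. For $v \in D(G)$, $w \in D(G^*)$ and $\xi,\eta \in H$, this gives
\begin{equation} \label{eqG}
\langle U(\xi,\eta)\,v,G^*w\rangle = \langle w,U(\eta,\xi)\,Gv\rangle .
\end{equation}

\begin{proposition} \label{propp}
The unitary $U$ commutes with $1 \ot p$, and $\de(p) = 1 \ot p$.
\end{proposition}
\begin{demo}
By lemma \ref{lemq}, $(1 \ot p)U(1 \ot q) = (1 \ot p)\de(q)U = 0$. So every slice $U_\om$ leaves $qH$ invariant.

Equation (\ref{eqG}) says that for $\om = \om_{v,G^*w}$, the adjoint of $U_\om$ is the slice of $U$ by $\om_{Gv,w}$. For such $\om$, the operator $U_\om$ therefore commutes with $p$. The vectors $v$ and $G^*w$ run through dense subspaces of $H_1$, and $\pi_1$ is faithful. So these functionals span a dense subspace of $M_*$. Hence $U$ commutes with $1 \ot p$, and $\de(p) = U(1 \ot p)U^* = 1 \ot p$.
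\end{demo}

The covariant pair now gives information about $p$ in the first leg as well.

\begin{lemma} \label{lemy}
There is a projection $y \in B(H)$ which commutes with $p$ and satisfies $U(p \ot 1)U^* = 1 \ot y$.
\end{lemma}
\begin{demo}
Covariance and the previous proposition give $V(\theta(p) \ot 1) = (1 \ot p)V$. This means that $Y(p \ot 1) = (1 \ot \theta(p))Y$. So $X = Y \boxtimes Y$ satisfies $X(p \ot 1 \ot 1)X^* = 1 \ot 1 \ot \theta(p)$.

Let $\eta'$ be square integrable for $Y$ and take $\eta \in K$. By lemma \ref{lemL},
$$U(p \ot 1)U^*(1 \ot L_{\eta \ot \eta'}) = (1 \ot L_{\eta \ot \eta'})\,X(p \ot 1 \ot 1)X^* = 1 \ot L_{\eta \ot \eta'}(1 \ot \theta(p)) .$$
The ranges of the operators $L_{\eta \ot \eta'}$ are total in $H$ by proposition \ref{propunitary}. Hence $U(p \ot 1)U^*$ commutes with $B(H) \ot 1$ and has the form $1 \ot y$. It commutes with $1 \ot p$, because $U$ and $p \ot 1$ do.
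\end{demo}

\section{Faithfulness and the construction of a right Haar weight.}

We keep the assumption $z = 1$ until theorem \ref{thmain}. The modular theory of $\vfi$ is available on the corner $pMp$, and we combine it with the operator $G$.

\begin{notation}
We denote by $T$ the closure of the map $\la(a) \mapsto \la(a^*)$, $a \in pMp \cap \Nfi \cap \Nfi^*$, in the Hilbert space $pH$. Its polar decomposition is $T = J\nabla^{1/2}$, so $T^* = J\nabla^{-1/2}$. We denote by $U_1$ the restriction of $U$ to the reducing subspace $H_1 \ot pH$.
\end{notation}

By proposition \ref{propp}, the maps $(\om \ot \io)\de$ leave $pMp$ invariant. So $TU_\om\xi = U_{\overline{\om}}\,T\xi$ for $\xi \in D(T)$, where $\overline{\om}(x) = \overline{\om(x^*)}$. In terms of coefficients, this says that
\begin{equation} \label{eqT}
U(T\xi,\eta)^* = U(\xi,T^*\eta) \qquad (\xi \in D(T),\ \eta \in D(T^*)).
\end{equation}

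\begin{proposition} \label{proppolar}
The unitary $U_1$ commutes with $N^{it} \ot \nabla^{-it}$ for every $t \in \mathbb{R}$, and $(I \ot J)\,U_1\,(I \ot J) = U_1^*$.
\end{proposition}
\begin{demo}
Let $C$ be the closed tensor product $G \ot T^*$. Its adjoint is $G^* \ot T$. Take $v \in D(G)$, $w \in D(G^*)$, $\xi \in D(T^*)$ and $\eta \in D(T)$. By (\ref{eqG}) and (\ref{eqT}),
\begin{align*}
\langle U_1(v \ot \xi),G^*w \ot T\eta\rangle &= \langle w,U(T\eta,\xi)\,Gv\rangle = \langle U(\eta,T^*\xi)\,w,Gv\rangle \\
&= \langle w \ot \eta,U_1^*(Gv \ot T^*\xi)\rangle .
\end{align*}
The algebraic tensor products of the domains are cores, so $U_1^*C \subseteq CU_1$. In other words, the graph of $C$ is invariant under $U_1 \times U_1^*$. This graph is symmetric, because $G$ and $T^*$ are involutions. So it is also invariant under $U_1^* \times U_1$. Hence $C = U_1CU_1$.

The polar decomposition of $C$ is $(I \ot J)(N^{1/2} \ot \nabla^{-1/2})$. Both statements follow from its uniqueness.
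\end{demo}

\begin{proposition} \label{propfaithful}
The weight $\vfi$ is faithful.
\end{proposition}
\begin{demo}
Restrict the projection $y$ of lemma \ref{lemy} to $pH$. Then $U_1(\pi_1(p) \ot 1) = (1 \ot y)U_1$. For $n \geq 1$, define the self-adjoint operators
$$p_n = \frac{n}{\sqrt{\pi}}\int e^{-n^2t^2}\,N^{it}\pi_1(p)N^{-it}\,dt, \qquad y_n = \frac{n}{\sqrt{\pi}}\int e^{-n^2t^2}\,\nabla^{-it}\,y\,\nabla^{it}\,dt .$$
Proposition \ref{proppolar} gives $U_1(p_n \ot 1) = (1 \ot y_n)U_1$. If we write $U_1(\xi,\eta) = \pi_1(U(\xi,\eta))$, this becomes
$$U_1(\xi,\eta)\,p_n = U_1(\xi,y_n\eta) \qquad (\xi,\eta \in pH).$$

The operator $y_n$ is entire analytic for conjugation by $\nabla^{it}$. So it leaves $D(T^*) = D(\nabla^{-1/2})$ invariant and $T^*y_nT^*$ extends to a bounded operator $y_n'$. For $\eta \in D(T^*)$, we have $y_n'\eta \in D(T^*)$ and $y_nT^*\eta = T^*y_n'\eta$. Using (\ref{eqT}) twice, we get for every $\xi \in D(T)$ that
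$$p_n\,U_1(T\xi,\eta) = \bigl(U_1(\xi,T^*\eta)\,p_n\bigr)^* = U_1(\xi,T^*y_n'\eta)^* = U_1(T\xi,y_n'\eta) .$$
Hence $(p_n \ot 1)U_1 = (1 \ot (y_n')^*)U_1$. Since $U_1$ is unitary, $p_n$ is a scalar. The sequence $(p_n)$ converges strongly to $\pi_1(p)$, so $\pi_1(p)$ is a scalar. Because $\pi_1$ is faithful and $p \neq 0$, we conclude that $p = 1$.
\end{demo}

\begin{lemma} \label{lemdense}
The coefficients of $U$ span a $\sigma$-weakly dense subspace of $M$.
\end{lemma}
\begin{demo}
Since $p = 1$, the observation after notation \ref{notP} gives $Y(1 \ot (1-P)) = 0$. By lemma \ref{lemL}, the slices of $Y$ leave $PK$ invariant. Together, these facts give $(1 \ot (1-P))Y = 0$. So $P = 1$, because $YY^* = 1$.

Lemma \ref{lemL} also gives $Y(\xi,L_\eta^*v) = U(L_\eta\xi,v)$. Therefore every coefficient of $Y$ lies in the closed span of the coefficients of $U$.
\end{demo}

\begin{proposition} \label{propR}
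There is a $^*$-anti-automorphism $R$ of $M$ such that $R^2 = \io$ and $\de R = \chi(R \ot R)\de$. The weight $\vfi R$ is normal, semi-finite, faithful and right invariant.
\end{proposition}
\begin{demo}
Now $J$ acts on the whole of $H$. The second statement of proposition \ref{proppolar} gives
$$I\,\pi_1(U(\xi,\eta))^*\,I = \pi_1(U(J\eta,J\xi)) \qquad (\xi,\eta \in H).$$
By lemma \ref{lemdense}, the formula $\pi_1(R(a)) = I\pi_1(a)^*I$ defines an involutive $^*$-anti-automorphism $R$ of $M$. Let $(f_j)$ be an orthonormal basis of $H$. Equation (\ref{eqcoef}), used for the bases $(Jf_j)$ and $(f_j)$, gives
$$\de(R(U(\xi,\eta))) = \sum_j U(J\eta,Jf_j) \ot U(Jf_j,J\xi) = \chi(R \ot R)\de(U(\xi,\eta)) .$$
So $\de R = \chi(R \ot R)\de$. Then $R((\io \ot \om)\de(x)) = (\om R \ot \io)\de(R(x))$, which shows that $\vfi R$ is right invariant.
\end{demo}

We drop the assumption $z = 1$ and gather the results.

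\begin{theorem} \label{thmain}
Consider a von Neumann bialgebra $(M,\de)$ with a generating covariant pair $(\theta,V)$. Let $\vfi$ be a non-zero normal semi-finite left invariant weight on $M$ with support $p$. Then
\begin{enumerate}
\item The projection $p$ is central, $\de(p) \geq 1 \ot p$ and $\theta(p) = 1$.
\item With the comultiplication $x \mapsto \de(x)(p \ot p)$, the algebra $Mp$ is a von Neumann algebraic quantum group. The restriction of $\vfi$ is its left Haar weight.
\item The elements $U(\xi,\eta)\,p$ span a $\sigma$-weakly dense subspace of $Mp$.
\end{enumerate}
\end{theorem}
\begin{demo}
By remark \ref{remreduce}, we can apply proposition \ref{propfaithful} to $Mz$. This gives $p = z$. The three statements are now corollary \ref{corz}, proposition \ref{propR} and lemma \ref{lemdense}.
\end{demo}

\section{Invariant weights on \cst-bialgebras.}

In this section, we fix a \cst-bialgebra $(A,\de)$. As in \cite[appendix A]{VD}, we work in the bidual. We have $M(A \ot A) \subseteq A^{**} \ot A^{**}$, and the normal extension of $\de$ makes $A^{**}$ into a von Neumann bialgebra.

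A weight on $A$ is proper if it is non-zero, densely defined and lower semi-continuous. We use two known results.
\begin{itemize}
\item[(a)] (\cite[section 1]{KV1}, see also \cite{KV3}.) Consider a proper weight $\vfi$ on $A$ with GNS-construction $(H,\pi,\la)$. The formula
$$\tilde{\vfi}(x) = \sup\{\nu(x) \mid \nu \in A^*_+,\ \nu \leq \vfi\} \qquad (x \in A^{**},\ x \geq 0)$$
defines a normal semi-finite weight which extends $\vfi$. It has a GNS-construction on the same space $H$ which extends $\pi$ and $\la$. The weight $\vfi$ is approximately KMS if and only if the weight induced by $\tilde{\vfi}$ on $\pi(A)''$ is faithful, that is, if and only if the support of $\tilde{\vfi}$ is central.
\item[(b)] (\cite[section 1]{KV2}.) Consider a von Neumann algebraic quantum group. The norm closed span of the coefficients of $U$, with the restricted comultiplication, is a reduced \cst-algebraic quantum group. Its Haar weights are the restrictions of the von Neumann algebraic ones, and they are faithful KMS-weights. (The multiplicative unitary of \cite{KV2} is $W = U^*$.)
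\end{itemize}

For $x \in M(A)^+$, we write $\vfi(x) = \tilde{\vfi}(x)$. Left invariance and right $\delta$-invariance of a proper weight are defined by the formulas of definition \ref{definv}, for elements of $A^+$ of finite weight and functionals $\om \in A^*_+$. For left and right invariance, this is the definition of \cite{KV1}. The operator $\delta$ only has to be affiliated with $A^{**}$. In particular, it can be any strictly positive element affiliated with $A$ such that $\de(\delta) = \delta \ot \delta$.

\begin{lemma} \label{lemlift}
If a proper weight $\vfi$ is left invariant or right $\delta$-invariant, then $\tilde{\vfi}$ has the same property.
\end{lemma}
\begin{demo}
Take a non-zero $\om \in A^*_+$. In the first case, put $\Phi = (\om \ot \io)\de$ and $c = \om(1)$. In the second case, assume that $\om(\delta) < \infty$ and put $\Phi = (\io \ot \om)\de$ and $c = \om(\delta)$.

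If $\nu \in A^*_+$ and $\nu \leq \vfi$, then $c^{-1}\nu\Phi \leq \vfi$ on $A^+$. So $\tilde{\vfi}\,\Phi \leq c\,\tilde{\vfi}$. The seminorm $x \mapsto \tilde{\vfi}(\Phi(x^*x))^{1/2}$ on $\cN_{\tilde{\vfi}}$ is therefore dominated by $c^{1/2}\|\la(x)\|$. The two seminorms agree on $\Nfi$, and $\la(\Nfi)$ is dense in $H$. So they agree everywhere.
\end{demo}

For a proper left invariant weight $\vfi$, the symbols $p$, $z$, $\cI$ and $U$ will refer to $\tilde{\vfi}$. For a proper right invariant weight $\psi$, we denote the support of $\tilde{\psi}$ by $p'$ and its central support by $z'$. In that case $(\theta,V)$ will be the covariant pair of proposition \ref{propV}, so $\ker\theta = A^{**}(1-z')$.

\begin{lemma} \label{lemA}
Consider a proper left invariant weight $\vfi$ and let $B$ be the norm closed span of the coefficients of $U$.
\begin{enumerate}
\item We have $B \subseteq M(A)$.
\item If $\vfi$ is faithful, then every $x \in M(A)$ with $xp = 0$ is zero.
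\item If $\vfi$ is faithful and $[\,(\io \ot \om)\de(a) \mid \om \in A^*, a \in A\,] = A$, then $B = A$.
\item If $[\,\de(A)(1 \ot A)\,] = A \ot A$, then $B = A$.
\end{enumerate}
\end{lemma}
\begin{demo}
For $a \in \Nfi$ and $\mu \in \cI$, we have $U(\la(a),\zeta(\mu)) = (\io \ot \mu)\de(a)$. These elements belong to $M(A)$ and span a dense subspace of $B$. This proves 1.

If $xp = 0$ and $b \in A$, then $bx \in A$ and $\vfi((bx)^*(bx)) = 0$. This proves 2.

In the situation of 3, we have $B \subseteq A$. Let $\om \in A^*$ vanish on $B$. By result \ref{resI}.3, $(\om \ot \io)(\de(a))\,p = 0$ for every $a \in \Nfi$. So $(\om \ot \io)\de = 0$ by 2. Then $\om$ vanishes on every slice $(\io \ot \om')\de(a)$, and $\om = 0$. Hence $B = A$.

In the situation of 4, every slice $(\io \ot \mu)\de(a)$ belongs to $A$, because $\mu$ can be written as $\mu'(\,\cdot\,b)$ with $\mu' \in A^*$ and $b \in A$. Take a non-zero $\nu \in A^*_+$ with $\nu \leq \vfi$. By result \ref{resI}.1, $B$ contains $(\io \ot \nu)((1 \ot b^*)\de(a))$ for all $a,b \in \Nfi$. So $B$ contains $(\io \ot \nu)(A \ot A) = A$.
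\end{demo}

When both weights are faithful, lemma \ref{lemq} is already enough.

\begin{theorem} \label{thfaithful}
Consider a \cst-bialgebra $(A,\de)$ with a faithful proper left invariant weight $\vfi$ and a faithful proper right invariant weight $\psi$. Then $\vfi$ and $\psi$ are approximately KMS. Moreover, $\de$, $\vfi$ and $\psi$ extend to the comultiplication and the Haar weights of a von Neumann algebraic quantum group $\pi(A)''$.
\end{theorem}
\begin{demo}
By lemma \ref{lemA}.1 for $(A,\chi\de)$, the coefficients of $Y = \chi(V^*)$ belong to $M(A)$. So lemmas \ref{lemq} and \ref{lemA}.2 give $(1 \ot \theta(1-p))Y = 0$. Hence $\theta(p) = 1$, which means that $z' \leq p$. By symmetry, $z \leq p'$. Therefore
$$p \leq z \leq p' \leq z' \leq p .$$
So $\tilde{\vfi}$ and $\tilde{\psi}$ have the same support, and it is central. Since $\de(p) \geq 1 \ot p$, the comultiplication passes to $A^{**}p \cong \pi(A)''$. On this algebra, both weights are faithful and keep their invariance.
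\end{demo}

The next theorem removes the KMS condition from the definition of Kustermans and Vaes. It uses only one of their two density conditions.

\begin{theorem} \label{thKV}
Consider a \cst-bialgebra $(A,\de)$ such that
$$[\,(\io \ot \om)\de(a) \mid \om \in A^*, a \in A\,] = A .$$
Suppose that there exist a faithful proper left invariant weight $\vfi$ and a proper right invariant weight $\psi$. Then $(A,\de)$ is a reduced \cst-algebraic quantum group, and $\vfi$ and $\psi$ are faithful KMS-weights.
\end{theorem}
\begin{demo}
By lemma \ref{lemA}.3, the covariant pair $(\pi,\chi(U))$ for $(A^{**},\chi\de)$ is generating. Apply theorem \ref{thmain} to this pair and to $\tilde{\psi}$. We find that $p'$ is central, that $\pi(p') = 1$ and that $\de$ passes to $A^{**}p'$. By the third statement of that theorem, $(\theta,V(1 \ot p'))$ is a generating covariant pair for $A^{**}p'$.

Since $p \leq z \leq p'$, the restriction of $\tilde{\vfi}$ to $A^{**}p'$ is left invariant and has support $p$. A second application of theorem \ref{thmain} gives $\theta(p) = 1$. So $p = p'$.

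Hence $A^{**}p$ is a von Neumann algebraic quantum group with Haar weights $\tilde{\vfi}$ and $\tilde{\psi}$. By lemma \ref{lemA}.3, the \cst-algebra associated with it in (b) is $Ap$. The map $a \mapsto ap$ is injective on $A$, because $\vfi$ is faithful.
\end{demo}

Under the cancellation laws, we need no faithfulness and only one weight.

\begin{theorem} \label{thcancel}
Consider a \cst-bialgebra $(A,\de)$ such that
$$[\,\de(A)(A \ot 1)\,] = [\,\de(A)(1 \ot A)\,] = A \ot A .$$
Let $\vfi$ be a proper left invariant weight with GNS-representation $\pi$. Suppose that one of the following conditions holds.
\begin{enumerate}
\item There exists a proper right invariant weight $\psi$ on $A$.
\item The weight $\vfi$ has a modular element, that is, it is right $\delta$-invariant for some $\delta$.
\item There exists a covariant pair for $(A^{**},\de)$.
\end{enumerate}
Then $\vfi$ is approximately KMS. There is a comultiplication $\de_r$ on $\pi(A)$ such that $\de_r\pi = (\pi \ot \pi)\de$ and $(\pi(A),\de_r)$ is a reduced \cst-algebraic quantum group. We have $\vfi = \vfi_r\pi$ for a left Haar weight $\vfi_r$ of this quantum group. In case 1, we also have $\psi = \psi_r\pi$ for a right Haar weight $\psi_r$.
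\end{theorem}
\begin{demo}
By lemma \ref{lemlift} and proposition \ref{propV}, each of the first two conditions implies the third. The covariant pair is generating by lemma \ref{lemgen}. So theorem \ref{thmain} shows that $p$ is central and that $A^{**}p \cong \pi(A)''$ is a von Neumann algebraic quantum group with left Haar weight $\tilde{\vfi}$. By lemma \ref{lemA}.4, the \cst-algebra associated with it in (b) is $\pi(A)$.

In case 1, theorem \ref{thmain} gives $\theta(p) = 1$, so $p' \leq p$. The hypotheses are symmetric, so $p' = p$. Hence $\tilde{\psi}$ is a right Haar weight on $A^{**}p$.
\end{demo}

\begin{remark} \rm
KMS-weights are strongly regular (see \cite[section 3]{Kus1} and \cite{Kus2}). So the weights $\vfi$ and $\psi$ of theorem \ref{thKV} and the weight $\vfi_r$ of theorem \ref{thcancel} are strongly regular. The construction of $\io \ot \vfi$ and $\vfi \ot \io$ in \cite{Kus1} applies to them without any further assumption.
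\end{remark}

\section{Two examples and a remaining question.}

The first example is the Toeplitz quantum semigroup, studied in \cite{AGL}. It shows that faithfulness and the cancellation laws cannot both be omitted.

\begin{remark} \rm
Let $A$ be the \cst-algebra generated by the unilateral shift $s$, with $\de(s) = s \ot s$. The character which sends $s$ to $1$ is a counit, so both density conditions of \cite{KV1} hold. Let $h$ be the vector state of the first basis vector. Then $h(s^m(s^*)^n) = 0$ unless $m = n = 0$, so $h$ is left and right invariant. Its GNS-representation is faithful and irreducible, and its support there has rank one. So $h$ is not approximately KMS.
\end{remark}

Regularity of a weight $\vfi$ in the sense of \cite{Kus1} requires a net in $M(A)$ which converges strictly to $1$. Every element $u$ of this net has to satisfy
\begin{equation} \label{eqreg}
\vfi(u^*a^*au) \leq \vfi(a^*a) \qquad \text{and} \qquad \vfi(u^*a^*au) \leq C_u\,\|a\|^2 \qquad (a \in \Nfi)
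\end{equation}
for some constant $C_u$. It is asked there whether every densely defined lower semi-continuous weight is regular.

\begin{result} \label{resreg}
There is a faithful proper weight on $A = C([0,1],\mathcal{K}(\ell^2))$ which is not regular.
\end{result}
\begin{demo}
Choose distinct points $t_n \in [0,1]$ and unit vectors $\xi_n \in \ell^2$ such that the pairs $(t_n,\xi_n)$ are dense in the product of $[0,1]$ and the unit sphere. Define the faithful proper weight
$$\vfi(a) = \sum_{n=1}^\infty 2^{-n}\langle a(t_n)\xi_n,\xi_n\rangle + \int_0^1 \mathrm{Tr}(a(t))\,dt .$$
Suppose that $u \in M(A)$ satisfies (\ref{eqreg}). Fix $n$ and a unit vector $\eta \perp \xi_n$. Let $a_k$ be the projection onto $\mathbb{C}\eta$, multiplied by a continuous function $0 \leq f_k \leq 1$ with $f_k(t_n) = 1$. If the supports of $f_k$ shrink to $t_n$, then $\vfi(a_k^*a_k) \to 0$. But
$$\vfi(u^*a_k^*a_ku) \geq 2^{-n}\,|\langle u(t_n)\xi_n,\eta\rangle|^2 .$$
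So $u(t_n)\xi_n \in \mathbb{C}\xi_n$. The function $u$ is bounded and strongly continuous, so every unit vector is an eigenvector of every $u(t)$. Hence $u = g\,1$ for a continuous function $g$.

If $a$ is a constant projection of rank $m$, then $\vfi(u^*a^*au) \geq m\int_0^1|g|^2$. The second inequality in (\ref{eqreg}) now forces $g = 0$. So $u = 0$.
\end{demo}

\begin{remark} \label{remopen} \rm
On any \cst-algebra, the comultiplication $\de(a) = 1 \ot a$ satisfies $[\,\de(A)(A \ot 1)\,] = A \ot A$ and makes every proper weight left invariant. This includes the weight of result \ref{resreg}. So left invariance and this one cancellation law imply neither regularity nor the KMS property.

In this example, the second cancellation law fails. We do not know whether both cancellation laws and a proper left invariant weight imply the existence of a covariant pair. By theorem \ref{thcancel}, a positive answer would give a definition of a locally compact quantum group which contains nothing else.
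\end{remark}

\end{document}
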